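\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\M}{\overline{M}}
\newcommand{\D}{\Delta}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Pic}{Pic}

\title{A short proof of Fulton's conjecture for $\overline{M}_{0,7}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Larsen proved that every $F$-nef divisor on $\M_{0,7}$ is equivalent to an effective sum of boundary divisors. We give a short proof that uses no machine computation. In the non-adjacent basis of Gibney and Keel, at most seven coefficients of an $F$-nef divisor are negative, and we show that two Keel relations suffice to correct all of them. The proof also works with integer coefficients.
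\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The $F$-conjecture predicts that nefness of a divisor on $\M_{0,n}$, the moduli space of stable $n$-pointed rational curves, can be tested on the one-dimensional boundary strata. These strata are the \emph{$F$-curves}, and a divisor of non-negative degree on each of them is \emph{$F$-nef}. Keel and McKernan \cite{KM} confirmed the prediction for $n\le 7$ by Mori theory. Gibney, Keel and Morrison \cite[Question 0.13]{GKM} noted that it would follow, by induction on $n$, from a combinatorial statement, which we name as in \cite{Lar}.

\begin{conjecture}[Fulton's conjecture]\label{conj}
The numerical class of an $F$-nef divisor on $\M_{0,n}$ is a non-negative linear combination of boundary classes.
\end{conjecture}

For $n\le 6$ this is due to Faber and to Farkas and Gibney \cite{FG}. The case $n=7$ is the main theorem of Larsen \cite{Lar}. His proof is a case analysis resting on sixteen rational combinations of $F$-curves, each with some thirty terms, produced by the simplex algorithm. Fontanari, Ghiloni and Lella \cite{FGL} gave a second proof, in which a computer finds the facets of an increasing chain of cones and tests them against the $F$-nef cone. Fedorchuk and Mellit \cite{FM} recast the problem in terms of pairwise balanced designs; they settled $n=8$ by a computer search and obtained another proof for $n=7$. Conjecture \ref{conj} fails for $n\ge 12$ by an example of Pixton \cite{Pix}, and counterexamples to the $F$-conjecture itself have been announced for large $n$ \cite{False}.

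Our purpose is to prove the case $n=7$ by hand (Theorem \ref{thm:main}). In Section \ref{sec:basis} we place the markings on a circle and eliminate the boundary divisors indexed by arcs. For $n=7$, all but seven of the remaining coefficients are then degrees on $F$-curves, and the seven exceptions are permuted by rotation. In Section \ref{sec:seven} we rotate the smallest coefficient into a fixed position and write down an effective representative, Equation \eqref{eq:E}. Checking it takes sixteen individual $F$-curves. Since the argument never divides, it also shows that an $F$-nef line bundle on $\M_{0,7}$ has a section vanishing only along the boundary, with no need to pass to a multiple.

Several ingredients come from earlier work. The basis of Section \ref{sec:basis} is the non-adjacent basis of Gibney and Keel; see Carr \cite{Car}. The closest earlier proof is that of \cite{FGL}. The basis used there is the non-adjacent basis for the cyclic order $(1,2,4,6,7,5,3)$, and the seven exceptional coefficients are found there by linear programming. The idea of removing a most negative coefficient by Keel relations comes from \cite{FG} and \cite{Lar}. What we add is the correction \eqref{eq:E} and its verification, which replace the polyhedral computations.

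We finish the introduction with notation and the two standard facts that we use. We work over an algebraically closed field. Divisors have coefficients in a fixed ring $R\in\{\Z,\Q,\R\}$, and $\sim$ denotes equality in $\Pic(\M_{0,n})\otimes R$. The boundary divisors are $\D_J=\D_{J^c}$, for $J\subseteq\{1,\dots,n\}$ with $2\le |J|\le n-2$. In a sum $D=\sum c_J\D_J$ each of them occurs once. We put $c_{J^c}=c_J$, and $c_J=0$ if $|J|=1$. Sets are written as strings, so that $135=\{1,3,5\}$.

First, by Keel \cite{Kee}, the boundary divisors generate the group $\Pic(\M_{0,n})$, and for distinct $i,j,k,l$ they satisfy the \emph{Keel relations}
\begin{equation}\label{eq:keel}
K_{ij|kl}\sim K_{ik|jl}\sim K_{il|jk},
\qquad\text{where}\qquad
K_{ij|kl}=\sum_{i,j\in J,\ k,l\notin J}\D_J .
\end{equation}
These three divisors are the pull-backs of the boundary points of $\M_{0,4}\cong\mathbb P^1$ under a forgetful map.

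Second, each partition of $\{1,\dots,n\}$ into non-empty sets $A_1,\dots,A_4$ determines an $F$-curve class $C=C(A_1,A_2,A_3,A_4)$, and by \cite[Section 4]{KM} the degree of $D=\sum c_J\D_J$ on it is
\begin{equation}\label{eq:F}
D\cdot C=c_{A_1\cup A_2}+c_{A_1\cup A_3}+c_{A_2\cup A_3}-c_{A_1}-c_{A_2}-c_{A_3}-c_{A_4}.
\end{equation}

\section{Fulton's conjecture in the non-adjacent basis}\label{sec:basis}

Identify the markings with $\Z/n$. An \emph{arc} is a non-empty proper subset of the form $\{i,i+1,\dots,j\}$. The complement of an arc is again an arc. We call $D=\sum c_J\D_J$ \emph{normalized} if $c_J=0$ for every arc $J$. Rotations and reflections of the circle preserve both this condition and $F$-nefness.

Of the non-adjacent basis we need only the fact that it spans. We recall the proof from \cite[Section 1]{Car}.

\begin{lemma}\label{lem:normal}
Every class in $\Pic(\M_{0,n})\otimes R$ has a normalized representative.
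\end{lemma}

\begin{proof}
Start with any representative $\sum c_J\D_J$, and let $I=\{i,\dots,j\}$ be an arc with $2\le |I|\le n-2$. Put $k=j+1$ and $l=i-1$, so that $i,j,k,l$ are distinct and in cyclic order. The only arc that contains $i,j$ and omits $k,l$ is $I$, and no arc contains $i,k$ and omits $j,l$. Adding $c_I(K_{ik|jl}-K_{ij|kl})\sim 0$ therefore cancels the coefficient of $\D_I$ and changes the coefficient of no other divisor indexed by an arc. Do this for each such divisor $\D_I$ in turn.
\end{proof}

\begin{lemma}\label{lem:twoarcs}
Let $D=\sum c_J\D_J$ be normalized and $F$-nef. If $J$ is a union of at most two arcs, then $c_J\ge 0$.
\end{lemma}

\begin{proof}
We may assume that $J$ is not an arc. Then the circle is divided into four consecutive arcs $A_1,A_2,A_3,A_4$ with $J=A_1\cup A_3$. Every set in \eqref{eq:F} other than $J$ is an arc, so $c_J=D\cdot C(A_1,A_2,A_3,A_4)\ge 0$.
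\end{proof}

For $n\le 5$ these lemmas already prove Conjecture \ref{conj}. The next case is not needed later, but it shows the method.

\begin{example}\label{ex:six}
Let $D$ be normalized and $F$-nef on $\M_{0,6}$. By Lemma \ref{lem:twoarcs} only $c_{135}$ can be negative; suppose that $c_{135}=-m<0$. The curve $C(1,35,4,26)$ gives $c_{135}+c_{14}\ge c_{35}+c_{26}$, so $c_{14}\ge m$. In the same way $C(5,13,2,46)$, $C(13,5,4,26)$ and $C(35,1,2,46)$ give $c_{25},c_{134},c_{235}\ge m$. Now $K_{14|25}=\D_{14}+\D_{25}+\D_{134}+\D_{235}$, while $K_{15|24}$ contains $\D_{135}$. Hence $D+m(K_{15|24}-K_{14|25})$ is effective.
\end{example}

\section{Fulton's conjecture for $\overline{M}_{0,7}$}\label{sec:seven}

From now on $n=7$, and each boundary divisor is indexed by a unique pair or triple. The only such sets not covered by Lemma \ref{lem:twoarcs} are the triples with no two adjacent elements. These are the seven rotations of $135$:
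\begin{equation}\label{eq:exc}
135,\quad 246,\quad 357,\quad 146,\quad 257,\quad 136,\quad 247 .
\end{equation}
We call them \emph{exceptional}. Thus a normalized $F$-nef divisor has $c_J\ge0$ unless $J$ is exceptional.

We would like to argue as in Example \ref{ex:six}. The obstacle is that $K_{14|25}$ now contains $\D_{147}$ and $\D_{256}$, whose coefficients we only know to be non-negative. So we use the relation of the example as far as these two coefficients allow, and make up the shortfall with a second relation. Part (b) of the next lemma says that there is room to do so.

\begin{lemma}\label{lem:bounds}
Let $D=\sum c_J\D_J$ be a normalized $F$-nef divisor on $\M_{0,7}$ whose smallest coefficient is $c_{135}=-m$. Then
\begin{enumerate}
\item[(a)] $c_J\ge m$ for $J=14,\ 25,\ 124,\ 134,\ 145,\ 146,\ 235,\ 257,\ 367$;
\item[(b)] $c_J\ge m-c_{147}$ for $J=37,\ 237,\ 357$;
\item[(c)] $c_{136}\ge 0$, $c_{357}\ge 0$ and $c_{246}\ge -c_{147}$.
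\end{enumerate}
\end{lemma}

\begin{proof}
We apply \eqref{eq:F} to the following $F$-curves $C(A_1,A_2,A_3,A_4)$. In each of them $A_2\cup A_3$ is an arc. Terms indexed by arcs vanish and are omitted.
\[
\begin{array}{r@{\qquad}l@{\qquad}l@{\ \ge\ }l}
1.  & C(1,35,4,267)  & c_{135}+c_{14}  & c_{35}+c_{267}\\
2.  & C(5,13,2,467)  & c_{135}+c_{25}  & c_{13}+c_{467}\\
3.  & C(1,35,24,67)  & c_{135}+c_{124} & c_{35}+c_{24}\\
4.  & C(13,5,4,267)  & c_{135}+c_{134} & c_{13}+c_{267}\\
5.  & C(15,3,4,267)  & c_{135}+c_{145} & c_{15}+c_{267}\\
6.  & C(1,35,46,27)  & c_{135}+c_{146} & c_{35}+c_{46}+c_{27}\\
7.  & C(35,1,2,467)  & c_{135}+c_{235} & c_{35}+c_{467}\\
8.  & C(5,13,27,46)  & c_{135}+c_{257} & c_{13}+c_{27}+c_{46}\\
9.  & C(3,15,67,24)  & c_{135}+c_{367} & c_{15}+c_{24}\\[6pt]
10. & C(7,14,23,56)  & c_{147}+c_{237} & c_{14}\\
11. & C(4,17,2,356)  & c_{147}+c_{24}  & c_{356}\\
12. & C(3,56,7,124)  & c_{356}+c_{37}  & c_{124}\\
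13. & C(35,6,7,124)  & c_{356}+c_{357} & c_{35}+c_{124}\\[6pt]
14. & C(13,5,6,247)  & c_{135}+c_{136} & c_{13}+c_{247}\\
15. & C(35,1,7,246)  & c_{135}+c_{357} & c_{35}+c_{246}\\
16. & C(4,17,26,35)  & c_{147}+c_{246} & c_{26}+c_{35}
\end{array}
\]
The only exceptional sets on the right are $247$ and $246$, in rows 14 and 15. All other terms on the right are non-negative.

Rows 1--9 give (a). For (b), row 10 and (a) give $c_{237}\ge m-c_{147}$. By rows 3 and 11,
\[
c_{124}-c_{356}\ \ge\ (m+c_{24})-(c_{147}+c_{24})\ =\ m-c_{147},
\]
and by rows 12 and 13 both $c_{37}$ and $c_{357}$ are at least $c_{124}-c_{356}$. Finally, (c) follows from rows 14--16, because $c_{247}\ge c_{135}$ and $c_{246}\ge c_{135}$.
\end{proof}

\begin{theorem}[Fulton's conjecture for $\M_{0,7}$]\label{thm:main}
Let $R$ be $\Z$, $\Q$ or $\R$. Every $F$-nef class in $\Pic(\M_{0,7})\otimes R$ is a linear combination of boundary classes with non-negative coefficients in $R$. In particular, Conjecture \ref{conj} holds for $n=7$.
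\end{theorem}

\begin{proof}
By Lemma \ref{lem:normal} the class has a normalized representative $D=\sum c_J\D_J$. If no coefficient is negative, we are done. Otherwise the smallest coefficient belongs to an exceptional triple, and after a rotation it is $c_{135}=-m<0$. The reflection $i\mapsto 6-i$ preserves $135$ and exchanges $147$ with $256$, so we may also assume that
\[
0\le c_{147}\le c_{256}.
\]
Put
\[
x=\min\{m,\,c_{147}\},\qquad y=m-x=\max\{0,\,m-c_{147}\}.
\]
These are non-negative elements of $R$. By \eqref{eq:keel}, the divisor
\begin{equation}\label{eq:E}
E=D+x\,(K_{15|24}-K_{14|25})+y\,(K_{13|47}-K_{14|37})
\end{equation}
satisfies $E\sim D$. We claim that all its coefficients are non-negative. The four sums are
\begin{align*}
K_{15|24}&=\D_{15}+\D_{135}+\D_{156}+\D_{157}+\D_{24}+\D_{234}+\D_{246}+\D_{247},\\
K_{14|25}&=\D_{14}+\D_{134}+\D_{146}+\D_{147}+\D_{25}+\D_{235}+\D_{256}+\D_{257},\\
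K_{13|47}&=\D_{13}+\D_{123}+\D_{135}+\D_{136}+\D_{47}+\D_{247}+\D_{457}+\D_{467},\\
K_{14|37}&=\D_{14}+\D_{124}+\D_{145}+\D_{146}+\D_{37}+\D_{237}+\D_{357}+\D_{367}.
\end{align*}
Below, (a), (b) and (c) refer to Lemma \ref{lem:bounds}.

Consider first the fourteen divisors $\D_J$ that occur in $K_{14|25}$ or $K_{14|37}$.
\begin{itemize}
\item Nine of them are listed in (a). Their coefficients in $D$ are at least $m$, and drop by at most $x+y=m$.
\item For $J=147,256$ the coefficient drops by $x$, and $x\le c_{147}\le c_{256}$.
\item For $J=37,237,357$ the coefficient drops by $y$. Here $c_J\ge 0$ by Lemma \ref{lem:twoarcs} or (c), and $c_J\ge m-c_{147}$ by (b). Hence $c_J\ge y$.
\end{itemize}

No other coefficient decreases, so it remains to consider the exceptional triples not yet treated, namely $135$, $247$, $246$ and $136$.
\begin{itemize}
\item For $J=135,247$ the coefficient is at least $-m$, and rises by $x+y=m$.
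\item For $J=246$ the coefficient rises by $x$. We have $c_{246}\ge -m$, and $c_{246}\ge -c_{147}$ by (c). Hence $c_{246}\ge -x$.
\item For $J=136$ the coefficient is already non-negative, by (c).
\end{itemize}
Thus $E$ is an effective sum of boundary divisors.
\end{proof}

\begin{thebibliography}{GKM02}

\bibitem[Car09]{Car}
S.~Carr, \emph{A polygonal presentation of $\Pic(\overline{\mathfrak M}_{0,n})$}, arXiv:0911.2649.

\bibitem[FC26]{False}
\emph{The F-conjecture is false}, preprint, arXiv:2612.44920.

\bibitem[FG03]{FG}
G.~Farkas and A.~Gibney, \emph{The Mori cones of moduli spaces of pointed curves of small genus}, Trans. Amer. Math. Soc. \textbf{355} (2003), 1183--1199.

\bibitem[FGL18]{FGL}
C.~Fontanari, R.~Ghiloni and P.~Lella, \emph{A computational approach to the ample cone of moduli spaces of curves}, Internat. J. Algebra Comput. \textbf{28} (2018), 37--51; arXiv:1607.08437.

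\bibitem[FM25]{FM}
M.~Fedorchuk and A.~Mellit, \emph{Symmetric and non-symmetric F-conjectures are equivalent}, arXiv:2507.12434.

\bibitem[GKM02]{GKM}
A.~Gibney, S.~Keel and I.~Morrison, \emph{Towards the ample cone of $\M_{g,n}$}, J. Amer. Math. Soc. \textbf{15} (2002), 273--294.

\bibitem[Kee92]{Kee}
S.~Keel, \emph{Intersection theory of moduli space of stable $n$-pointed curves of genus zero}, Trans. Amer. Math. Soc. \textbf{330} (1992), 545--574.

\bibitem[KM96]{KM}
S.~Keel and J.~McKernan, \emph{Contractible extremal rays on $\M_{0,n}$}, arXiv:alg-geom/9607009.

\bibitem[Lar12]{Lar}
P.~Larsen, \emph{Fulton's conjecture for $\M_{0,7}$}, J. Lond. Math. Soc. (2) \textbf{85} (2012), 1--21; arXiv:0912.3104.

\bibitem[Pix11]{Pix}
A.~Pixton, \emph{A non-boundary nef divisor on $\M_{0,12}$}, arXiv:1112.5512.

\end{thebibliography}

\end{document}
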